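\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\z}{\boldsymbol{z}}
\newcommand{\w}{\boldsymbol{w}}
\newcommand{\eti}{\boldsymbol{\eta}}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\I}{{\mathfrak I}}
\newcommand{\D}{{\mathfrak D}}
\newcommand{\E}{{\mathfrak E}}
\newcommand{\GA}{{\mathfrak A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Kc}{{\mathcal K}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\HH}{{\rm H}}
\newcommand{\pt}{\partial_t}
\newcommand{\ptt}{\partial_{tt}}

\newtheorem{proposition}{Proposition}[section]
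\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title[Exponential attractors via Lipschitz histories]
{Exponential attractors for equations with memory:\\
a short proof via Lipschitz histories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Danese, Geredeli and Pata gave five conditions under which the semigroup generated by
$$\pt\x(t)+\int_0^\infty k(s)\A\x(t-s)\dd s+\B\x(t)=0$$
has an exponential attractor. We give a short, self-contained proof of their theorem.
The attractor is the closure of countably many orbits whose past histories are uniformly
Lipschitz. No tail estimates and no existence theorem for discrete exponential attractors
are needed. We also recover their application to viscoelasticity from the
variation of constants formula, without energy functionals.
\end{abstract}

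\maketitle

\section{Introduction}

\noindent
When the evolution of a system depends on its whole past, as it does for a viscoelastic
body, the governing law often takes the form
\begin{equation}
\label{BASE}
\pt\x(t)+\int_0^\infty k(s)\A\x(t-s)\dd s+\B\x(t)=0,
\end{equation}
with $\A,\B$ possibly nonlinear operators on a Banach space and $\x(t)$ prescribed for $t\leq0$.
The kernel $k(s)=\int_s^\infty\mu(y)\dd y$ has unit mass, and $\mu\geq 0$ is nonincreasing,
summable and piecewise absolutely continuous on $\R^+=(0,\infty)$.
We assume throughout that, for some $\Theta\geq1$ and $\delta>0$,
\begin{equation}
\label{NEC}
\mu(t+s)\leq\Theta\e^{-\delta t}\mu(s),\quad\forall t,s>0.
\end{equation}
Once the past history is adjoined as a new variable, following Dafermos \cite{DAF},
the solutions are described by a semigroup $S(t)$ on a Banach space $\Hc$.
An {\it exponential attractor} \cite{EFNT} is a compact set $\E\subset\Hc$ such that:
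\begin{itemize}
\item[$\bullet$] $S(t)\E\subset\E$ for every $t\geq0$.
\smallskip
\item[$\bullet$] Its fractal dimension $\dim_\Hc(\E)=\limsup_{r\to0}\ln N(r)/\ln\frac1r$ is finite,
where $N(r)$ is the least number of balls of radius $r$ covering $\E$.
\smallskip
\item[$\bullet$] It is {\it exponentially attracting}: there is $\omega>0$ such that, for every $r\geq 0$,
$$\sup_{\|\z\|_\Hc\leq r}\dist_\Hc(S(t)\z,\E)\leq C_r\e^{-\omega t},\quad\forall t\geq0.$$
\end{itemize}
The best constant $C_r$ is automatically nondecreasing in $r$.

The main result of Danese, Geredeli and Pata \cite[Theorem 5.1]{DGP} is a criterion for the existence of
such a set. Memory creates two obstacles. Spatial regularity does not give compactness
of histories, nor does it give H\"older continuity of orbits in time, since histories evolve by translation.
The proof in \cite{DGP} introduces a further Banach space, whose norm involves the derivative and the tails
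of the history. It then relies on the compact embedding of that space \cite{PZ}, the closedness of its balls
\cite{GMPZ}, two estimates on the evolution of its norm \cite{CPS}, a time regularity argument from \cite{GMPZ},
and a variant of the existence theorem for discrete exponential attractors \cite{CL,EMZ}.

We remove all these ingredients. The past history is a primitive of $\A\x$, so a bound on $\A\x$
makes it {\it Lipschitz}. The Lipschitz constant is preserved by the flow, it controls the effect of translations,
and it gives compactness through the Arzel\`a--Ascoli theorem.
The attractor can then be written down directly in continuous time, and one count yields both its compactness
and its finite dimension.

Several ideas in the proof are known. Iterated coverings are the basis of \cite{CL,EMZ}.
Building the attractor from the forward orbits of finite nets follows Pra\v z\'ak \cite{PRA} and
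Czaja and Sonner \cite{CS}, whose covering criterion gives a set invariant under a discrete time step.
Lemma~\ref{COMP} is an elementary case of the compactness criterion of Pata and Zucchi \cite{PZ}, and
Lemma~\ref{TRANS} is the transitivity of exponential attraction from \cite{FGMZ}.
We prove everything we use in the abstract theorem. The contribution is the choice of the class of histories,
and the resulting short argument.

\subsection*{Outline of the paper}
Sec.~\ref{SecSET} fixes the setting. In Sec.~\ref{SecABS} we state and prove the abstract theorem,
and we determine which balls can be guaranteed to contain the attractor.
Sec.~\ref{SecVISCO} and Sec.~\ref{SecLAST} concern the equation of viscoelasticity,
for which we also shorten the verification of the hypotheses.

\section{Functional Setting and Notation}
\label{SecSET}

\subsection{Notation}
We write $\BB_\Hc(r)$ for the closed ball of radius $r$ about the origin of $\Hc$, and
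$\dist_\Hc$ for the Hausdorff semidistance. The classes $\I$ and $\D$ consist of the functions
$[0,\infty)\to[0,\infty)$ which are, respectively, nondecreasing, and nonincreasing with limit zero.

\subsection{Memory spaces}
Let $X^1\Subset X^0$ and $Y^1\Subset Y^0$ be dense compact embeddings of reflexive Banach spaces.
For $\imath=0,1$, put
$$\M^\imath=L^2_\mu(\R^+;Y^\imath),\qquad \Hc^\imath=X^\imath\times\M^\imath,\qquad
\|(\x,\eti)\|^2_{\Hc^\imath}=\|\x\|^2_{X^\imath}+\|\eti\|^2_{\M^\imath},$$
with projections $\Pi_1,\Pi_2$ onto the two factors. Since $\Hc^1$ is reflexive, its closed balls are closed in $\Hc^0$.
Let $(R(t)\eti)(s)$ equal $\eti(s-t)$ for $s>t$ and $0$ otherwise.
By \eqref{NEC},
\begin{equation}
\label{SHIFT}
\|R(t)\eti\|_{\M^\imath}^2\leq\Theta\e^{-\delta t}\|\eti\|^2_{\M^\imath}.
\end{equation}
The generator of $R(t)$ on $\M^0$ is $T\eti=-\eti'$, with the boundary condition $\eti(0)=0$.
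The solution of $\pt\eti^t=T\eti^t+\w(t)$ with datum $\eti_0$ is
\begin{equation}
\label{REP}
\eti^t(s)=(R(t)\eti_0)(s)+\int_0^{\min\{t,s\}}\w(t-y)\dd y.
\end{equation}

\subsection{The solution semigroup}
In the past history framework, \eqref{BASE} becomes
\begin{equation}
\label{SYS}
\begin{cases}
\pt\x+\displaystyle\int_0^\infty\mu(s)\eti(s)\dd s+\B\x=0,\\
\pt\eti=T\eti+\A\x.
\end{cases}
\end{equation}
Our standing assumptions are those of \cite{DGP}. System \eqref{SYS} generates a semigroup
$S(t)\z=(\x(t),\eti^t)$ on $\Hc^0$, with $\eti^t$ given by \eqref{REP} for $\w=\A\x$.
Moreover, for some $Q\in\I$ and $\kappa=\kappa(r)\in(0,1]$,
\begin{equation}
\label{CONT}
\|S(t)\z_1-S(t)\z_2\|_{\Hc^0}\leq Q(r)\e^{Q(r)t}\|\z_1-\z_2\|^\kappa_{\Hc^0},
\quad\forall\z_1,\z_2\in\BB_{\Hc^0}(r).
\end{equation}

\section{Exponential Attractors: The Abstract Theorem}
\label{SecABS}

\subsection{Statement of the theorem}
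Conditions (i)--(v) below are those of \cite[Theorem 5.1]{DGP}.

\begin{theorem}
\label{THM}
Assume the following.
\begin{enumerate}
\item[{\bf (i)}] For some $R_1>0$ and each $r\geq0$ there is $q_r\in\D$ with
$$\|S(t)\z\|_{\Hc^1}\leq q_r(t)+R_1,\quad\forall\z\in\BB_{\Hc^1}(r).$$
\item[{\bf (ii)}] Some ball $\BB_{\Hc^1}(r_1)$ is exponentially attracting in $\Hc^0$.
\smallskip
\item[{\bf (iii)}] $\|\A\x\|_{Y^0}$ is bounded on each bounded subset of $X^1$.
\smallskip
\item[{\bf (iv)}] For some $p\in(1,\infty]$ and $Q\in\I$, each $r\geq0$ and all large $\theta$,
$$\|\pt\Pi_1S(\cdot)\z\|_{L^p(\theta,2\theta;X^0)}\leq Q(r+\theta),\quad\forall\z\in\BB_{\Hc^1}(r).$$
\item[{\bf (v)}] For each $r>0$ there are $\hat q_r\in\D$ and $Q_r\in\I$ such that, whenever
$\z_1,\z_2\in\BB_{\Hc^1}(r)$, one can write $S(t)\z_1-S(t)\z_2=L(t)+K(t)$ with
$$\|L(t)\|_{\Hc^0}\leq\hat q_r(t)\|\z_1-\z_2\|_{\Hc^0},\qquad
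\|K(t)\|_{\Hc^1}\leq Q_r(t)\|\z_1-\z_2\|_{\Hc^0}.$$
In addition, $\bar\eti^t=\Pi_2K(t)$ solves $\pt\bar\eti^t=T\bar\eti^t+\w(t)$, $\bar\eti^0=0$, where
$$\|\w(t)\|_{Y^0}\leq Q_r(t)\|\z_1-\z_2\|_{\Hc^0}.$$
\end{enumerate}
Then, for every $\varrho>R_1$, the semigroup $S(t)$ on $\Hc^0$ has an exponential attractor
$\E\subset\BB_{\Hc^1}(\varrho)$.
\end{theorem}

As usual, (iv) is understood to include the absolute continuity of $\Pi_1S(\cdot)\z$ on $[\theta,2\theta]$.
Since (ii) persists when $r_1$ increases, we may suppose $r_1>R_1$ and take $\varrho=r_1$.
This gives the conclusion $\E\subset\BB_{\Hc^1}(r_1)$ stated in \cite{DGP}.
The freedom to enlarge $r_1$ is implicit in the original proof as well, and it is necessary (see Remark~I below).

\subsection{Proof of Theorem \ref{THM}}
Call $\eti\in\M^0$ an {\it $\ell$-history} if it has a representative $[0,\infty)\to Y^0$ which vanishes
at $0$ and is Lipschitz with constant $\ell$. Set
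$$\Lc(\ell)=\big\{(\x,\eti)\in\Hc^0:\ \eti\text{ is an $\ell$-history}\big\}.$$

\begin{lemma}
\label{LIP}
In \eqref{REP}, let $\eti_0$ be an $\ell$-history and $\|\w\|_{Y^0}\leq\ell$ on $[0,t]$.
Then $\eti^t$ is an $\ell$-history, and
$\|\eti^t-\eti_0\|_{\M^0}\leq2\ell t\sqrt{k(0)}$.
\end{lemma}

\begin{proof}
The function $\eti^t(s)$ equals $\int_0^s\w(t-y)\dd y$ for $s\leq t$, and
$\eti^t(t)+\eti_0(s-t)$ for $s\geq t$. Both pieces are $\ell$-Lipschitz.
For every $s$, the vector $(R(t)\eti_0)(s)-\eti_0(s)$ and the integral in \eqref{REP} each have
$Y^0$-norm at most $\ell t$. Since $\int_0^\infty\mu=k(0)$, the estimate follows.
\end{proof}

\begin{lemma}
\label{COMP}
For every $a\geq0$, the set $\BB_{\Hc^1}(a)\cap\Lc(a)$ is precompact in $\Hc^0$.
\end{lemma}

\begin{proof}
Since $X^1\Subset X^0$, it suffices to consider a sequence of $a$-histories with $\|\eti_n\|_{\M^1}\leq a$.
Let $\mu(s)>0$ and $0<h<s$. As $\mu$ is nonincreasing, there is $y_n\in(s-h,s)$ with
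$\|\eti_n(y_n)\|^2_{Y^1}\leq a^2/(h\mu(s))$. Hence the points $\eti_n(s)$ lie within $Y^0$-distance $ah$ of a
fixed ball of $Y^1$. Since $h$ is arbitrary, they form a precompact subset of $Y^0$.
By the Arzel\`a--Ascoli theorem, a subsequence converges pointwise on the interval $\{\mu>0\}$.
It converges in $\M^0$ by dominated convergence, because $\|\eti_n(s)\|_{Y^0}\leq as$ and
$s^2\mu(s)$ is summable by \eqref{NEC}.
\end{proof}

\begin{lemma}
\label{TRANS}
Let $\Cc_1\subset\Hc^0$ be bounded and exponentially attracting. If
$\dist_{\Hc^0}(S(t)\Cc_1,\Cc_2)\leq c\e^{-\gamma t}$ for some $c,\gamma>0$ and all large $t$,
then $\Cc_2$ is exponentially attracting.
\end{lemma}

\begin{proof}
Let $\omega$ be the rate of $\Cc_1$. On the unit neighborhood of $\Cc_1$,
estimate \eqref{CONT} holds with a fixed $\kappa$ and a fixed $\Lambda>0$ in place of $Q(r)$.
Put $\eps=\kappa\omega/(2\Lambda)$. For $\z\in\BB_{\Hc^0}(r)$ and $t$ large in terms of $r$, choose $\y\in\Cc_1$ with
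$\|S(t)\z-\y\|_{\Hc^0}\leq C_r\e^{-\omega t}\leq1$. Comparing $S(\eps t)S(t)\z$ with $S(\eps t)\y$ gives
$$\dist_{\Hc^0}(S(t+\eps t)\z,\Cc_2)\leq\Lambda C_r^\kappa\e^{-\kappa\omega t/2}+c\e^{-\gamma\eps t}.$$
These rates do not depend on $r$. The remaining bounded range of times only affects the constant, since
$\bigcup_{t\geq0}S(t)\BB_{\Hc^0}(r)$ is bounded.
\end{proof}

We now fix $\varrho>R_1$. Distances, diameters, closures and covering balls refer to $\Hc^0$.

\medskip
\noindent
{\it Step 1. An attracting set of Lipschitz histories.}
By (i), the orbits starting in $\BB_{\Hc^1}(\max\{\varrho,r_1\})$ remain in some ball $\BB_{\Hc^1}(r_2)$.
By (iii), there is $\ell$ such that $\|\A\x\|_{Y^0}\leq\ell$ whenever $\|\x\|_{X^1}\leq r_2$. Define
$$\Cc=\BB_{\Hc^1}(\varrho)\cap\Lc(\ell).$$
For $\z=(\x_0,\eti_0)\in\BB_{\Hc^1}(r_1)$, the point $S(t)\z-(0,R(t)\eti_0)$ belongs to $\Lc(\ell)$, by
Lemma~\ref{LIP} with zero initial history. By (i) and \eqref{SHIFT}, its $\Hc^1$-norm is at most
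$$R_1+q_{r_1}(t)+\sqrt\Theta\,r_1\e^{-\delta t/2},$$
so it lies in $\Cc$ for $t$ large. Its distance from $S(t)\z$ is $O(\e^{-\delta t/2})$, uniformly in $\z$.
By (ii) and Lemma~\ref{TRANS}, the set $\Cc$ is exponentially attracting.

Choose $\theta>0$ so large that (iv) applies with $r=r_2$, that $q_\varrho(\theta)+R_1\leq\varrho$, and that
$\hat q_{r_2}(\theta)\leq\frac18$. For $n\geq0$, put
$$\Bc_n=\bigcup_{t\geq n\theta}S(t)\Cc.$$
These sets are positively invariant and decreasing, and $S(\theta)\Bc_n=\Bc_{n+1}$.
By Lemma~\ref{LIP} and (i),
$$\Bc_0\subset\BB_{\Hc^1}(r_2)\cap\Lc(\ell),\qquad\Bc_1\subset\BB_{\Hc^1}(\varrho).$$

\medskip
\noindent
{\it Step 2. Finite nets.}
Let $a=Q_{r_2}(\theta)$. By Lemma~\ref{COMP}, the set $\Kc=\BB_{\Hc^1}(a)\cap\Lc(a)$ is covered by finitely many,
say $N$, balls of radius $\frac18$. Suppose $U\subset\Bc_0$ has diameter at most $d$, and fix $\z_2\in U$.
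For every $\z_1\in U$, condition (v) and Lemma~\ref{LIP} give $K(\theta)\in d\Kc$ and
$\|L(\theta)\|_{\Hc^0}\leq d/8$. Therefore
$$S(\theta)U\subset S(\theta)\z_2+d\Kc+\BB_{\Hc^0}(d/8).$$
So $S(\theta)U$ is the union of at most $N$ subsets of $\Bc_0$ of diameter at most $d/2$.
By induction, $\Bc_n$ is the union of at most $N^n$ nonempty sets of diameter at most $2^{-n}d_0$,
where $d_0$ is the diameter of $\Bc_0$. Picking one point in each, we obtain
\begin{equation}
\label{NET}
E_n\subset\Bc_n,\qquad\#E_n\leq N^n,\qquad\dist_{\Hc^0}(\Bc_n,E_n)\leq2^{-n}d_0.
\end{equation}

\medskip
\noindent
{\it Step 3. Regularity in time.}
Let $\alpha=1-1/p$. We claim that, for some $C>0$,
\begin{equation}
\label{TIME}
\|S(h)\z-\z\|_{\Hc^0}\leq Ch^\alpha,\quad\forall\z\in\Bc_1,\ \forall h\in[0,\theta].
\end{equation}
Indeed, $\z=S(\theta)\z'$ with $\z'\in\Bc_0$. Condition (iv) for $\z'$ and the H\"older inequality bound the
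first component by $Q(r_2+\theta)h^\alpha$. Lemma~\ref{LIP} bounds the second by $2\ell h\sqrt{k(0)}$.

\medskip
\noindent
{\it Step 4. The attractor.}
Define
$$\E=\overline{\bigcup_{n\geq1}\,\bigcup_{t\geq0}S(t)E_n}.$$
This set is positively invariant, because each map $S(t)$ is continuous.
It is contained in $\overline{\Bc_1}\subset\BB_{\Hc^1}(\varrho)$.

Fix $m\geq1$, and consider a point $S(t)\z$ with $\z\in E_n$. If $n\geq m$ or $t\geq m\theta$, it belongs to $\Bc_m$,
hence it is within $2^{-m}d_0$ of $E_m$. The other points lie on at most $mN^m$ arcs
$\{S(t)\z:0\leq t\leq m\theta\}\subset\Bc_1$. Divide $[0,m\theta]$ into $m\lceil2^{m/\alpha}\rceil$ equal parts.
By \eqref{TIME}, each part of each arc lies in a ball of radius $C\theta^\alpha2^{-m}$.
Thus $\E$ is covered by
$$N^m\big(1+m^2\lceil2^{m/\alpha}\rceil\big)$$
closed balls of radius $(d_0+C\theta^\alpha)2^{-m}$. Consequently, $\E$ is compact and
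$$\dim_{\Hc^0}(\E)\leq\log_2N+\frac1\alpha.$$
Finally, for $t\geq\theta$ and $n=\lfloor t/\theta\rfloor$, we have $S(t)\Cc\subset\Bc_n$, so that \eqref{NET} gives
$$\dist_{\Hc^0}(S(t)\Cc,\E)\leq2d_0\,2^{-t/\theta}.$$
By Lemma~\ref{TRANS}, $\E$ is exponentially attracting.
\qed

\subsection{Further remarks}
\mbox{}

\smallskip
\noindent
{\bf I.} The restriction $\varrho>R_1$ is sharp, and the conclusion $\E\subset\BB_{\Hc^1}(r_1)$ can fail
if $r_1$ is not enlarged. Take $X^0=X^1=\R^2$ with the maximum norm, $Y^0=Y^1=\{0\}$ and $\A=0$.
Choose $\B$ so that \eqref{SYS} reads
$$a'=-a^3,\qquad b'=-2(b-1)+\varphi(a),$$
where $\varphi(a)=\e^{-1/a^2}$ and $\varphi(0)=0$. Then
$$a(t)=\frac{a_0}{\sqrt{1+2a_0^2t}},\qquad b(t)=1+\big(b_0-1+t\varphi(a_0)\big)\e^{-2t}.$$
All the assumptions hold, with $R_1=r_1=1$ and $L=0$. If $a_0\neq0$, then $b(t)>1$ for large $t$.
Hence a positively invariant subset of the unit ball lies on the line $a=0$, which attracts the orbit of $(1,0)$ only at
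the rate $t^{-1/2}$.

\smallskip
\noindent
{\bf II.} The elements of $\Pi_2\E$ are $\ell$-histories, since this property passes to limits in $\M^0$.
As $Y^0$ is reflexive, they have bounded weak derivatives. In particular, $\Pi_2\E$ lies in the domain of $T$,
as was also found in \cite{DGP}.

\smallskip
\noindent
{\bf III.} The relaxed form of (v) in \cite[Sec.~5.3]{DGP} is covered as well. There $K$ is estimated in
$X^1\times L^2_\mu(\R^+;\hat Y^1)$ and $\w$ in $\hat Y^{-1}$, where $\hat Y^1\Subset Y^0\subset\hat Y^{-1}$ and
$\|y\|_{Y^0}\leq c_0\|y\|_{\hat Y^{-1}}^\varpi\|y\|_{\hat Y^1}^{1-\varpi}$ for some $\varpi\in(0,1]$.
In Step 2, apply Lemmas~\ref{LIP} and~\ref{COMP} to the pair $\hat Y^1\Subset\hat Y^{-1}$.
The interpolation inequality turns precompactness in $L^2_\mu(\R^+;\hat Y^{-1})$ into precompactness in $\M^0$.

\smallskip
\noindent
{\bf IV.} The passage to the minimal state framework in \cite[Theorem 6.3]{DGP} starts from an arbitrary
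exponential attractor of $S(t)$, so it applies to ours unchanged.

\section{Application to the Equation of Viscoelasticity}
\label{SecVISCO}

\subsection{The model}
Let $\Omega\subset\R^3$ be a smooth bounded domain, and let $A=-\Delta$ with Dirichlet conditions and first eigenvalue $\lambda_1$.
Write $\HH^\sigma$ for the domain of $A^{\sigma/2}$ and $\|\cdot\|_\sigma$ for its norm, omitting $\sigma=0$.
The equation
$$\ptt u+Au+\int_0^\infty k(s)A\pt u(t-s)\dd s+f(u)=g$$
has the history formulation
\begin{equation}
\label{VISCO}
\begin{cases}
\ptt u+Au+\displaystyle\int_0^\infty\mu(s)\eta(s)\dd s+f(u)=g,\\
\pt\eta=T\eta+A\pt u.
\end{cases}
\end{equation}
It fits Sec.~\ref{SecSET} with $\x=(u,\pt u)$, $X^\imath=\HH^{\imath+1}\times\HH^\imath$,
$Y^\imath=\HH^{\imath-1}$ and $\A(u,v)=Av$.
As in \cite{DGP}, let $\mu$ be absolutely continuous with $\mu'<0$ almost everywhere, let $g\in\HH$, and let
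$f\in C^2(\R)$ satisfy
$$f(0)=0,\qquad|f''(u)|\leq c(1+|u|),\qquad\liminf_{|u|\to\infty}\frac{f(u)}u>-\lambda_1.$$

\subsection{Known facts}
Under these assumptions we use three earlier results, all of which are also available to the proof in \cite{DGP}.
\begin{itemize}
\item[(a)] System \eqref{VISCO} generates a jointly continuous semigroup $S(t)$ on $\Hc^0$. Bounded sets have bounded orbits,
and \eqref{CONT} holds with $\kappa=1$ (see \cite{Rocky}).
\smallskip
\item[(b)] The linear semigroup $\Sigma(t)$ corresponding to $f=g=0$ satisfies
$\|\Sigma(t)\z\|_{\Hc^0}\leq M\e^{-\omega t}\|\z\|_{\Hc^0}$ for some $M\geq1$ and $\omega>0$ (see \cite{PAT,Flat}).
\smallskip
\item[(c)] There is a compact set $\GA\subset\Hc^0$, the global attractor, which is bounded in $\Hc^1$ and satisfies
$\dist_{\Hc^0}(S(t)\BB_{\Hc^0}(r),\GA)\to0$ for every $r$ (see \cite{Rocky}).
\end{itemize}
No rate of attraction is contained in (c). The estimate in (b) also holds in $\Hc^1$, because $\Sigma(t)$ commutes with the
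componentwise isometry $A^{1/2}:\Hc^1\to\Hc^0$.

\subsection{Exponential attractors}
We can now recover \cite[Theorem 7.2]{DGP}.

\begin{theorem}
\label{APP}
The semigroup of \eqref{VISCO} on $\Hc^0$ has an exponential attractor which is bounded in $\Hc^1$.
\end{theorem}

The original verification of (i)--(v) uses several energy functionals, a dissipation integral, and a bootstrap through an
intermediate space. We use the variation of constants formula instead.
Splitting a solution into a small part and a regular one is a familiar device (see \cite{ZEL}),
and the iteration in point (ii) is in the spirit of Conti and Pata \cite{CP}.

\section{Proof of Theorem \ref{APP}}
\label{SecLAST}

\noindent
In this section $C>0$ and $Q\in\I$ are generic. For $F\in\HH$, put $JF=(0,F,0)$ and $GF=(A^{-1}F,0,0)$,
so that $\|JF\|_{\Hc^\imath}=\|F\|_\imath$ and $\|GF\|_{\Hc^1}=\|F\|$. The solutions satisfy
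\begin{equation}
\label{DUH}
S(t)\z=\Sigma(t)\z+\int_0^t\Sigma(t-s)JF(s)\dd s,\qquad F=g-f(u).
\end{equation}
We will need the estimates
\begin{align}
\label{F1}
\|f(u+v)-f(u)-f'(u)v\|&\leq C(1+\|u\|_1+\|v\|_1)\|v\|_1^2,\\
\label{F2}
\|f'(u)v\|_1&\leq Q(\|u\|_2)\|v\|_1,\\
\label{F3}
\|f(u_1)-f(u_2)\|_1&\leq Q(\|u_1\|_2+\|u_2\|_2)\|u_1-u_2\|_1.
\end{align}
The first follows from Taylor's formula and $\HH^1\subset L^6$. The second follows from
$\nabla(f'(u)v)=f'(u)\nabla v+f''(u)v\nabla u$ and $\HH^2\subset L^\infty\cap W^{1,3}$.
The third follows from the second by integrating along a segment.

\subsection{Proof of point (i)}
Let $\z\in\BB_{\Hc^1}(r)$ and $m(t)=\|S(t)\z\|_{\Hc^1}$.
The generator of $\Sigma(t)$ maps $GF$ to $-JF$. In particular, subtracting the constant $Gg$ from the solution
reduces the forcing to $-f(u)$, which is Lipschitz from bounded subsets of $\HH^2$ into $\HH^1$ by \eqref{F3}.
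The usual contraction argument and uniqueness then show that $S(t)\z$ is continuous in $\Hc^1$ as long as $m$ does not blow up.
On that interval $F$ is of class $C^1$ into $\HH$, with $F'=-f'(u)\pt u$, and an integration by parts in \eqref{DUH} gives
$$S(t)\z=\Sigma(t)[\z-GF(0)]+GF(t)-\int_0^t\Sigma(t-s)GF'(s)\dd s.$$
If the orbit lies in $\BB_{\Hc^0}(b)$, then $\|F\|\leq Q(b)$ and $\|F'\|\leq Q(b)(1+\|u\|^2_{L^\infty})$. Hence
\begin{equation}
\label{MEST}
m(t)\leq M\e^{-\omega t}m(0)+Q(b)+Q(b)\int_0^t\e^{-\omega(t-s)}\|u(s)\|^2_{L^\infty}\dd s.
\end{equation}
By (a), we may take $b=Q(r)$. The Agmon inequality $\|u\|^2_{L^\infty}\leq C\|u\|_1\|u\|_2$ and the Gronwall lemma then
exclude blow-up and give $m(t)\leq Q(r+t)$.

Suppose now that the orbit stays within $\Hc^0$-distance $\eps\leq1$ of $\GA$.
Then $b$ can be chosen independent of $r$ and $\eps$. At each time there is $\tilde u$ with $\|\tilde u\|_2\leq C$ and
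$\|u-\tilde u\|_1\leq\eps$. The Agmon inequality for $u-\tilde u$ yields
$\|u\|^2_{L^\infty}\leq C+C\eps m$. Fixing $\eps$ small, we deduce from \eqref{MEST} that
$$m(t)\leq M\e^{-\omega t}m(0)+C_0+\frac\omega2\int_0^t\e^{-\omega(t-s)}m(s)\dd s,$$
with $\eps$ and $C_0$ independent of $r$. By the Gronwall lemma,
$$m(t)\leq M\e^{-\omega t/2}m(0)+2C_0.$$
By (c), all orbits from $\BB_{\Hc^1}(r)$ stay within $\eps$ of $\GA$ from some time $t_r$ on.
Using the first bound up to $t_r$ and the second afterwards, we obtain (i) with $R_1=2C_0$.
\qed

\subsection{Proof of point (ii)}
Take $r_1>R_1+1$ such that $\BB=\BB_{\Hc^1}(r_1)$ contains $\GA$. By (i), there is $\tau>0$ with
$$S(\tau)\BB\subset\BB_{\Hc^1}(r_1-1)\qquad\text{and}\qquad M\e^{-\omega\tau}\leq\tfrac14.$$
Let $\y\in\BB$ and $d=\|\z-\y\|_{\Hc^0}\leq1$. Denote by $u$ and $u+v$ the displacements along the orbits of
$\y$ and $\z$. By (i) and (a), we have $\|u\|_2\leq C$ and $\|v\|_1\leq Cd$ on $[0,\tau]$.
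From \eqref{DUH}, $S(\tau)\z=\z'+\z''$, where
\begin{align*}
\z'&=S(\tau)\y-\int_0^\tau\Sigma(\tau-s)J[f'(u)v]\dd s,\\
\z''&=\Sigma(\tau)(\z-\y)-\int_0^\tau\Sigma(\tau-s)J[f(u+v)-f(u)-f'(u)v]\dd s.
\end{align*}
By \eqref{F2} and \eqref{F1},
$$\|\z'\|_{\Hc^1}\leq r_1-1+Cd,\qquad\|\z''\|_{\Hc^0}\leq d/4+Cd^2.$$
For small $d$, this gives $\z'\in\BB$ and $\|\z''\|_{\Hc^0}\leq d/2$. Thus there is $\eps>0$ such that
$$\dist_{\Hc^0}(\z,\BB)<\eps\quad\Rightarrow\quad
\dist_{\Hc^0}(S(\tau)\z,\BB)\leq\tfrac12\dist_{\Hc^0}(\z,\BB).$$
By (c), $\dist_{\Hc^0}(S(t)\BB_{\Hc^0}(r),\BB)<\eps$ from some time $t_r$ on.
This distance is therefore at most $2^{-n}\eps$ for $t\geq t_r+n\tau$, and it is bounded on $[0,t_r]$ by (a).
Hence (ii) holds, with rate $\tau^{-1}\ln2$.
\qed

\subsection{Proof of points (iii) and (iv)}
The identity $\|Av\|_{-1}=\|v\|_1$ gives (iii). For $\z\in\BB_{\Hc^1}(r)$, point (i) and the first equation of
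\eqref{VISCO} give $\|\pt u\|_1+\|\ptt u\|\leq Q(r)$, which is (iv) with $p=\infty$.
\qed

\subsection{Proof of point (v)}
For $\z_1,\z_2\in\BB_{\Hc^1}(r)$, with displacements $u_1,u_2$, set
$$L(t)=\Sigma(t)(\z_1-\z_2),\qquad K(t)=\int_0^t\Sigma(t-s)J[f(u_2)-f(u_1)]\dd s.$$
The estimate on $L$ is (b). The estimate on $K$ follows from (i), \eqref{F3} and \eqref{CONT} with $\kappa=1$.
Finally, $K=(w,\pt w,\bar\eta)$ solves the forced linear system with zero data. Thus
$\pt\bar\eta=T\bar\eta+A\pt w$, and $\|A\pt w\|_{-1}\leq\|K\|_{\Hc^1}$.
This proves (v), and Theorem~\ref{THM} applies.
\qed

\begin{thebibliography}{99}

\bibitem{CL}
I. Chueshov, I. Lasiecka,
{\it Long-time behavior of second order evolution equations with nonlinear damping},
Mem. Amer. Math. Soc. {\bf 195} (2008), no. 912.

\bibitem{CP}
M. Conti, V. Pata,
{\it On the regularity of global attractors},
Discrete Contin. Dyn. Syst. {\bf 25} (2009), 1209--1217.

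\bibitem{CPS}
M. Conti, V. Pata, M. Squassina,
{\it Singular limit of differential systems with memory},
Indiana Univ. Math. J. {\bf 55} (2006), 169--215.

\bibitem{CS}
R. Czaja, S. Sonner,
{\it A panoramic view of exponential attractors},
arXiv:2506.10388.

\bibitem{DAF}
C.M. Dafermos,
{\it Asymptotic stability in viscoelasticity},
Arch. Rational Mech. Anal. {\bf 37} (1970), 297--308.

\bibitem{DGP}
V. Danese, P.G. Geredeli, V. Pata,
{\it Exponential attractors for abstract equations with memory and applications to viscoelasticity},
Discrete Contin. Dyn. Syst. {\bf 35} (2015), 2881--2904. Numbering refers to arXiv:1410.5051.

\bibitem{EFNT}
A. Eden, C. Foias, B. Nicolaenko, R. Temam,
{\it Exponential attractors for dissipative evolution equations},
Masson, Paris, 1994.

\bibitem{EMZ}
M. Efendiev, A. Miranville, S. Zelik,
{\it Exponential attractors for a nonlinear reaction-diffusion system in $\R^3$},
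C. R. Acad. Sci. Paris S\'er. I Math. {\bf 330} (2000), 713--718.

\bibitem{FGMZ}
P. Fabrie, C. Galusinski, A. Miranville, S. Zelik,
{\it Uniform exponential attractors for a singularly perturbed damped wave equation},
Discrete Contin. Dyn. Syst. {\bf 10} (2004), 211--238.

\bibitem{Rocky}
S. Gatti, A. Miranville, V. Pata, S. Zelik,
{\it Attractors for semilinear equations of viscoelasticity with very low dissipation},
Rocky Mountain J. Math. {\bf 38} (2008), 1117--1138.

\bibitem{GMPZ}
S. Gatti, A. Miranville, V. Pata, S. Zelik,
{\it Continuous families of exponential attractors for singularly perturbed equations with memory},
Proc. Roy. Soc. Edinburgh Sect. A {\bf 140} (2010), 329--366.

\bibitem{PAT}
V. Pata,
{\it Exponential stability in linear viscoelasticity},
Quart. Appl. Math. {\bf 64} (2006), 499--513.

\bibitem{Flat}
V. Pata,
{\it Exponential stability in linear viscoelasticity with almost flat memory kernels},
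Commun. Pure Appl. Anal. {\bf 9} (2010), 721--730.

\bibitem{PZ}
V. Pata, A. Zucchi,
{\it Attractors for a damped hyperbolic equation with linear memory},
Adv. Math. Sci. Appl. {\bf 11} (2001), 505--529.

\bibitem{PRA}
D. Pra\v z\'ak,
{\it A necessary and sufficient condition for the existence of an exponential attractor},
Cent. Eur. J. Math. {\bf 1} (2003), 411--417.

\bibitem{ZEL}
S. Zelik,
{\it Asymptotic regularity of solutions of a nonautonomous damped wave equation with a critical growth exponent},
Commun. Pure Appl. Anal. {\bf 3} (2004), 921--934.

\end{thebibliography}

\end{document}
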